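\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\Sper{{\rm Sper}\,}
\def\dlog{{\rm dlog}\,}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\let\epsilon\varepsilon
\let\phi=\varphi

\begin{document}

\title{The connectedness conjecture at Abhyankar points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $A=\RR[x_1,\ldots,x_n]$. A point $\alpha$ of the real spectrum $\Sper A$ is given by a homomorphism $f\mapsto f(\alpha)$ from $A$ to an ordered field. The separating ideal $\langle\alpha,\beta\rangle$ of two points, introduced by Madden \cite{Mad}, is generated by the $f\in A$ with $f(\alpha)\ge 0$ and $f(\beta)\le 0$. We say that $\alpha$ and $\beta$ are {\it joined off} $g_1,\ldots,g_s$ if they lie in a connected semialgebraic subset of $\{g_1\cdots g_s\ne 0\}$.

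The Pierce--Birkhoff conjecture (\cite{BP}, \cite{HI}) asserts that every continuous piecewise polynomial function on $\RR^n$ is a maximum of minima of finitely many polynomials. Lucas, Madden, Schaub and Spivakovsky \cite{LMSS} reduced it to their Connectedness Conjecture: if $g_1,\ldots,g_s\notin\langle\alpha,\beta\rangle$, then $\alpha$ and $\beta$ are joined off $g_1,\ldots,g_s$.

The Pierce--Birkhoff conjecture holds for $n\le 2$, by Mah\'e \cite{M1}. The Connectedness Conjecture is proven in \cite{LMSS} when one of the two points is monomial. It is proven in \cite{LSS1} when $\langle\alpha,\beta\rangle$ has height at most two, and for pairs of complexity one when $n=3$. The case $s=1$ is treated in \cite{LSS2} under a good position hypothesis. Recently Lai, Lim and Ren \cite{LLR} disproved the Pierce--Birkhoff conjecture, and hence the Connectedness Conjecture. They give a proof for $n=30$ and report examples with $n$ as small as 5. It remains to find out how far the theorem on monomial points extends. We consider the following form of this problem.

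\begin{Question}\label{Question1} Suppose that $\alpha$ is an ordering of $\RR(x_1,\ldots,x_n)$ which is centered at the origin. Is there a nonzero $c\in A$, depending only on $\alpha$, such that $\alpha$ and $\beta$ are joined off $g_1,\ldots,g_s$ whenever $\beta\in\Sper A$ and $cg_1,\ldots,cg_s\notin\langle\alpha,\beta\rangle$? When can one take $c=1$, at least for $\beta$ near $\alpha$?
\end{Question}

Weak forms of the Pierce--Birkhoff conjecture with a polynomial multiplier appear in \cite{M2}, but there the multiplier depends on the function.

The answer depends on the valuation $\nu_\alpha$ whose ring is the convex hull of $\RR$. We call $\alpha$ an {\it Abhyankar point} if it is centered at the origin and $\nu_\alpha$ has rank 1 and rational rank $n$. Choose $h_1,\ldots,h_n\in A$ with rationally independent values, and let $J$ be their Jacobian determinant. The log discrepancy
$$
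\ell(\alpha)=\nu_\alpha(h_1\cdots h_n)-\nu_\alpha(J)
$$
is independent of this choice. We say that a value $\gamma$ is {\it interior} if $\gamma=\sum c_i\nu_\alpha(f_i)$, where the $c_i$ are positive rational numbers and the $f_i$ are nonzero polynomials whose values span a $\QQ$-vector space of dimension $n$.

\begin{Theorem}\label{Theorem1} Suppose that $\alpha$ is an Abhyankar point and that $\ell(\alpha)$ is interior. Then there is an open semialgebraic set $W$ containing $\alpha$ such that the Connectedness Conjecture holds for $\alpha$ and every point $\beta$ in $W$.
\end{Theorem}

\begin{Theorem}\label{Theorem2} Suppose that $\alpha$ is any Abhyankar point. Then there is a nonzero $c\in A$ such that for all $\beta\in\Sper A$ and all $g_1,\ldots,g_s\in A$ with $cg_i\notin\langle\alpha,\beta\rangle$, the points $\alpha$ and $\beta$ are joined off $g_1,\ldots,g_s$.
\end{Theorem}

These theorems hold in every dimension, and place no condition on the valuation of $\beta$. They give the following pointwise form of the Pierce--Birkhoff conjecture. Here $f_\alpha$ denotes a polynomial which represents $f$ on a piece containing $\alpha$.

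\begin{Corollary}\label{Cor1} Let $\alpha$ and $c$ be as in Theorem \ref{Theorem2}, and let $f$ be any continuous piecewise polynomial function on $\RR^n$. Then $c(f_\alpha-f_\beta)\in\langle\alpha,\beta\rangle$ for all $\beta$. Further, there are polynomials $h_0,\ldots,h_r$ such that $\min_j h_j\le cf$ on $\RR^n$, with equality on a semialgebraic set containing $\alpha$. In the situation of Theorem \ref{Theorem1}, both conclusions hold on $W$ with $c=1$.
\end{Corollary}

Without the Abhyankar hypothesis, Question \ref{Question1} has a negative answer.

\begin{Theorem}\label{Theorem3} Suppose that $n\ge 31$. There is an ordering $\alpha$ of $\RR(x_1,\ldots,x_n)$, centered at the origin and with value group contained in $\QQ$, which has the following property. For every nonzero $c\in A$ there are a point $\beta$ and $g_1,\ldots,g_s\in A$ with $cg_i\notin\langle\alpha,\beta\rangle$, such that $\alpha$ and $\beta$ are not joined off $g_1,\ldots,g_s$. There are also Abhyankar points for which the conclusion of Theorem \ref{Theorem2} fails with $c=1$.
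\end{Theorem}

Monomial Abhyankar points satisfy the hypothesis of Theorem \ref{Theorem1}, since $\ell(\alpha)=\sum\nu_\alpha(x_i)$ for them. To obtain other examples, let $n\ge3$, $h_1=x_1$, $h_2=x_2$ and
$$
h_i=x_ih_{i-2}-h_{i-1}^2\quad\mbox{for }3\le i\le n.
$$
Let $\alpha$ be monomial in $h_1,\ldots,h_n$, with rationally independent positive values $a_i$ such that $a_1<a_2<\frac32a_1$, and $a_i>2a_{i-1}$ for $i\ge 3$. Then $\ell(\alpha)=a_{n-1}+a_n$, and $a_{i-1}=\frac12\nu_\alpha(x_i)+\frac12a_{i-2}$ for $i\ge3$. So $\ell(\alpha)$ is a positive combination of the values of $x_1,x_3,\ldots,x_n,h_n$, and is interior. The values of $x_1,x_2,x_3$ are rationally dependent minimal generators of the value semigroup. Thus $\nu_\alpha$ is not monomial in any regular system of parameters at the origin.

We do not decide the Pierce--Birkhoff conjecture for $n=3$ or $4$. We also do not know whether the hypothesis on $\ell(\alpha)$ is needed in Theorem \ref{Theorem1}.

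Theorem \ref{Theorem2} is analogous to the uniform approximation theorem of Ein, Lazarsfeld and Smith \cite{ELS}, in which the valuation ideals of an Abhyankar valuation are controlled up to a fixed error by means of multiplier ideals. In Section \ref{SecLift} we use a standard lifting argument from that theory to move a Newton polyhedron toward one of its vertices. In Section \ref{SecConn} this is repeated until no cancellation at $\beta$ is possible. Theorem \ref{Theorem3} uses the example of \cite{LLR}, which we insert infinitely often into a generalized power series (Section \ref{SecBad}). The theorems are proven in Section \ref{SecProofs}.

\section{Notation}

Let $K$ be the quotient field of $A$. We identify a semialgebraic set with the corresponding constructible subset of the real spectrum \cite[Chapter 7]{BCR}. The ordered residue field of $\alpha$ is $A(\alpha)$. We say that $\alpha$ is centered at the origin if all $x_i(\alpha)$ are infinitesimal or zero. The residue field of $\nu_\alpha$ is $\RR$, and we set $\nu_\alpha(f)=\infty$ if $f(\alpha)=0$.

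The following facts go back to \cite{Mad}.

\begin{Lemma}\label{LemmaSep} Suppose that $\alpha$ is centered at the origin, $I=\langle\alpha,\beta\rangle$ and $f\in A\setminus I$. Then $\beta$ is centered at the origin, and for $h\in A$,
\begin{enumerate}
\item[1)] if $\nu_\alpha(h)\le\nu_\alpha(f)$ then $h\notin I$;
\item[2)] if $\nu_\alpha(h)>\nu_\alpha(f)$ then $\nu_\beta(h)>\nu_\beta(f)$.
\end{enumerate}
\end{Lemma}

\begin{proof} If $\beta$ were not centered at the origin, then $\delta-\sum x_i^2$ would be in $I$ for all small real $\delta>0$, giving $I=A$. Since $f\notin I$, we may assume that $f$ is positive at both points.

If 1) fails, there is $h'\in A$ with $h'(\alpha)>0\ge h'(\beta)$ and $\nu_\alpha(h')\le\nu_\alpha(f)$. Then $h'$ and $\lambda h'-f$ are in $I$ for large real $\lambda$, so $f\in I$.

If 2) fails, there is $\lambda\in\RR$ with $(f+\lambda h)(\beta)\le0$. Then $f+\lambda h$ and $f+2\lambda h$ are both in $I$, and again $f\in I$.
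\end{proof}

Let $\Omega=dx_1\wedge\cdots\wedge dx_n$. For $s_1,\ldots,s_n\in K^*$, write $\dlog s=\frac{ds_1}{s_1}\wedge\cdots\wedge\frac{ds_n}{s_n}$. A {\it chart} consists of a smooth variety $Y$ which is projective and birational over ${\rm Spec}\,A$, a real point $y$ of $Y$ above the origin, and regular parameters $t_1,\ldots,t_n$ at $y$ such that
$$
\Omega=(\mbox{unit})\, t^\kappa\,\dlog t
$$
for some $\kappa\in\NN^n$.

A nonzero $f\in\mathcal O_{Y,y}$ has a Taylor series in $t$. Its Newton polyhedron $N(f)$ is the convex hull of ${\rm supp}(f)+\RR_{\ge0}^n$. By faithful flatness of completion, there is a finite expression
\begin{equation}\label{eq1}
f=\sum u_mt^m,
\end{equation}
where $m$ runs over the minimal elements of ${\rm supp}(f)$ and the $u_m$ are units in $\mathcal O_{Y,y}$. If there is only one term, we call $f$ monomial and denote its exponent by $e(f)$.

We call $w\in\RR_{>0}^n$ {\it generic} if its coordinates are rationally independent. Then $w\cdot m$ takes its minimum on $N(f)$ at a unique point $e_w(f)$, and $\nu_w(f)=w\cdot e_w(f)$ defines a valuation of $K$. Extend it to $n$-forms by $\nu_w(f\,\dlog t)=\nu_w(f)$. The operators $t_j\partial/\partial t_j$ multiply each monomial by its $j$-th exponent, so
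\begin{equation}\label{eq2}
\nu_w(\dlog s)\ge0,\mbox{ with equality if the $\nu_w(s_i)$ are rationally independent.}
\end{equation}

Now let $\nu$ be a valuation of $K$ centered at the origin, with rank 1, rational rank $n$ and residue field $\RR$. Let $F$ be a finite set of nonzero polynomials, $n$ of which have rationally independent values. By Hironaka's theorem \cite{H}, there is $Y$ as above on which the exceptional locus and the zero sets of the elements of $F$ form a simple normal crossings divisor $B$. At the center $y$ of $\nu$, each element of $F$ is a unit times a monomial in local equations of the components of $B$. Thus $n$ components pass through $y$, and their equations $t_j$ have rationally independent values $a_j$. This gives a chart in which the elements of $F$ are monomial, and $\nu=\nu_a$ by (\ref{eq1}). We say that it is {\it adapted} to $\nu$ and $F$.

When $\nu=\nu_\alpha$, we choose signs so that $t_j(\alpha)>0$. By (\ref{eq2}),
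$$
\ell(\alpha)=\nu_a(\Omega)=a\cdot\kappa.
$$

\section{Construction of polynomials with a prescribed vertex}\label{SecLift}

We use the Kawamata--Viehweg vanishing theorem \cite[Theorem 1-2-3]{KMM} in the following form. Let $Z$ be smooth and projective over an affine variety in characteristic zero. Suppose that $L$ is a divisor with $L\sim_\QQ K_Z+\Delta+H$, where $H$ is an ample $\QQ$-divisor, and $\Delta$ has simple normal crossings support and rational coefficients in $[0,1]$. Then $H^1(Z,\mathcal O_Z(L))=0$. The coefficient 1 is allowed because a small multiple of $\Delta$ can be moved into $H$.

\begin{Proposition}\label{PropLift} Fix a chart and a generic $w$. Suppose that $f_1,\ldots,f_r\in A$ are nonzero, that the vectors $e_w(f_i)$ span $\QQ^n$, and that $c_1,\ldots,c_r$ are positive rational numbers with $m=\sum c_ie_w(f_i)\in\ZZ^n$. Then there is a nonzero $q\in A$ such that
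$$
e_w(q)+\kappa=m\quad\mbox{and}\quad N(q)+\kappa\subset\sum c_iN(f_i).
$$
\end{Proposition}

\begin{proof} Take a second chart $(Y',y',t')$, adapted to $\nu_w$ and $\{f_1,\ldots,f_r\}$, with divisor $B$. Let $E_1,\ldots,E_n$ be the components of $B$ through $y'$, and set
$$
E=\sum E_j,\qquad K_{Y'}={\rm div}(\Omega),\qquad D=\sum c_i\,{\rm div}(f_i).
$$
Let $d_j$ be the coefficient of $E_j$ in $D$. Then $\sum d_j\nu_w(t_j')=w\cdot m$ lies in the value group of $\nu_w$, and the $\nu_w(t'_j)$ are a basis of this group. So the $d_j$ are integers. The exponent vectors of the $f_i$ at $y'$ span $\QQ^n$, so the $d_j$ are positive.

Since $A$ is factorial, there is an exceptional divisor $G$ on $Y'$ such that $-G$ is ample. By the spanning property, there are $r_i\in\QQ$ such that $G'=G+\sum r_i\,{\rm div}(f_i)$ has coefficient zero along each $E_j$. Let $D'=D+\delta G'$, where $\delta$ is a small positive rational number. Then $-D'$ is ample, and the fractional part $\{D'\}$ is supported on $B-E$.

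Set $L=K_{Y'}+E-\lfloor D'\rfloor$, $Z_0=Y'$ and $Z_j=E_1\cap\cdots\cap E_j$. By adjunction, for $0\le j<n$,
$$
(L-E_{j+1})|_{Z_j}\sim_\QQ K_{Z_j}+(E_{j+2}+\cdots+E_n+\{D'\})|_{Z_j}-D'|_{Z_j}.
$$
By vanishing, each restriction $H^0(Z_j,L)\rightarrow H^0(Z_{j+1},L)$ is surjective. The scheme $Z_n$ is finite and contains $y'$. Thus there is $q\in K^*$ such that
\begin{equation}\label{eq3}
{\rm div}(q\Omega)+E\ge\lfloor D'\rfloor,\mbox{ with equality near $y'$.}
\end{equation}

For small $\delta$, the divisor $\lfloor D'\rfloor-E$ has a nonnegative coefficient along every nonexceptional prime divisor. Hence $q\in A$. Near $y'$ we have $q\Omega=(\mbox{unit})\,(t')^d\,\dlog t'$. By (\ref{eq2}), $\nu_w(q\Omega)=w\cdot m$, and so $e_w(q)+\kappa=m$.

For small $\delta$ we also have $\lfloor D'\rfloor+B-E\ge D$. Thus ${\rm div}(q\Omega)+B\ge D$ by (\ref{eq3}). Let $u$ be any generic vector for the first chart. At the center of $\nu_u$ on $Y'$, the sheaf of $n$-forms with simple poles along $B$ has a generator
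$$
\frac{ds_1}{s_1}\wedge\cdots\wedge\frac{ds_l}{s_l}\wedge ds_{l+1}\wedge\cdots\wedge ds_n
$$
with all $s_i$ regular. It has nonnegative value by (\ref{eq2}). Therefore
$$
\nu_u(q)+u\cdot\kappa\ge\sum c_i\nu_u(f_i).
$$
Generic vectors are dense in $\RR_{\ge0}^n$, so this gives the inclusion of polyhedra.
\end{proof}

\section{Construction of connected sets}\label{SecConn}

In this section $\alpha$ is an Abhyankar point, and $p$ is a nonzero polynomial such that $\nu_\alpha(p)+\ell(\alpha)$ is interior. Write $\nu_\alpha(p)+\ell(\alpha)=\sum c_j\nu_\alpha(f_j)$ as in the definition. Fix a chart adapted to $\nu_\alpha=\nu_a$ and $\{p,f_1,\ldots,f_r\}$. The vectors $e(f_j)$ span $\QQ^n$, and since $a$ is generic,
\begin{equation}\label{eq4}
e(p)+\kappa=\sum c_je(f_j).
\end{equation}

Choose generators $z_1,\ldots,z_N$ of the $\RR$-algebra of an affine neighborhood of $y$, all vanishing at $y$, with $z_j=t_j$ for $j\le n$. Write $z_l=v_l/v$ with $v_l,v\in A$. Since $\nu_\alpha$ has rank 1, for a large integer $\rho$ the point $\alpha$ lies in the set $W$ defined by
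\begin{equation}\label{eq5}
v^2>0,\qquad t_j>0,\qquad t_i^\rho<t_j,\qquad z_l^{2\rho}<x_1^2+\cdots+x_n^2
\end{equation}
for all $i,j,l$. After clearing denominators by even powers of $v$, this is a finite system of strict polynomial inequalities.

Suppose that $\beta\in W$ is centered at the origin. All $z_l(\beta)$ are then infinitesimal or zero, so $\beta$ lifts to a point of the real spectrum of $Y$ which specializes to $y$. The values $b_j=\nu_\beta(t_j)$ are positive elements of an ordered group, and $b_j\le\rho b_i$ for all $i,j$.

For nonzero $g\in A$, let $S(g)$ be the set of lattice points $m$ of $N(g)$ at which $b\cdot m$ is minimal. Each point of $S(g)$ is a convex combination of vertices of $N(g)$ which lie in $S(g)$. In particular, $S(g)$ is finite. By (\ref{eq1}), for $m\in S(g)$ we have
\begin{equation}\label{eq6}
\nu_\beta(g)\ge b\cdot m,\mbox{ with equality if $S(g)=\{m\}$.}
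\end{equation}

\begin{Proposition}\label{PropFace} Suppose that $k\ge|S(g)|$ and $p^kg\notin\langle\alpha,\beta\rangle$. Then $S(g)=\{e_a(g)\}$.
\end{Proposition}

\begin{proof} Suppose not. Then $S(g)$ contains a vertex $m$ of $N(g)$ with $m\ne e_a(g)$. Choose a generic $w$ with $e_w(g)=m$.

We construct nonzero polynomials $g_0=g,g_1,\ldots,g_k$. Writing $N_i=N(g_i)-ie(p)$, they will satisfy
\begin{equation}\label{eq7}
e_w(g_i)=m+ie(p)\quad\mbox{and}\quad N_{i+1}\subset(1-\epsilon_i)N_i+\epsilon_im
\end{equation}
for some $0<\epsilon_i<1$. Given $g_i$, write $m+ie(p)=\sum r_je(f_j)$ with $r_j\in\QQ$. Choose a rational $\epsilon_i$ so small that all $c_j+\epsilon_ir_j$ are positive. By (\ref{eq4}),
$$
(1-\epsilon_i)e_w(g_i)+\sum(c_j+\epsilon_ir_j)e(f_j)=m+(i+1)e(p)+\kappa\in\ZZ^n.
$$
Apply Proposition \ref{PropLift} to $g_i,f_1,\ldots,f_r$ with these coefficients, and call the result $g_{i+1}$. Since $N(f_j)=e(f_j)+\RR^n_{\ge0}$, it satisfies (\ref{eq7}).

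The polyhedra $N_i$ decrease and all contain $m$. So the sets $S_i=S(g_i)-ie(p)$ decrease and all contain $m$. If $S_i\ne\{m\}$, then $S_i$ contains a vertex of $N_i$ other than $m$. Such a vertex is not in $(1-\epsilon_i)N_i+\epsilon_im$, and so $S_{i+1}\ne S_i$. It follows that $S_k=\{m\}$. By (\ref{eq6}),
$$
\nu_\beta(g_k)=b\cdot(m+ke(p))\le\nu_\beta(p^kg).
$$
On the other hand, $N_k\subset N_1$ and $a\cdot m>\nu_\alpha(g)$. Thus
$$
\nu_\alpha(g_k)\ge k\nu_\alpha(p)+(1-\epsilon_0)\nu_\alpha(g)+\epsilon_0\,a\cdot m>\nu_\alpha(p^kg).
$$
This contradicts 2) of Lemma \ref{LemmaSep}.
\end{proof}

The number of steps can be bounded in terms of the chart.

\begin{Lemma}\label{LemmaBound} There is an integer $k$, independent of $\beta\in W$ and of $g$, such that $|S(g)|\le k$ whenever $g\notin\langle\alpha,\beta\rangle$.
\end{Lemma}

\begin{proof} Let $\lambda=\nu_\alpha(g)$, and write $\|m\|=\sum|m_j|$. If $m\in S(g)$ then $b\cdot m\le b\cdot e_a(g)$. Since $b_j\le\rho b_i$, we obtain
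$$
\|m\|\le\rho\|e_a(g)\|\le C_1\lambda,\qquad C_1=\rho/\min_j a_j.
$$
In particular, $S(g)=\{0\}$ if $\lambda=0$. Suppose that $\lambda>0$.

Let $d$ be the difference of two distinct points of $S(g)$. Then $t^d=U/V$, where each of $U$ and $V$ is a product of $\|d\|$ factors from $v,v_1,\ldots,v_n$. We have $\nu_\beta(U)=\nu_\beta(V)$, and $\nu_\alpha(U)\ne\nu_\alpha(V)$ because $a$ is generic. We may assume that $\nu_\alpha(V)<\nu_\alpha(U)$. Then $V\in\langle\alpha,\beta\rangle$ by 2) of Lemma \ref{LemmaSep}, and so $\nu_\alpha(V)>\lambda$ by 1). Hence $\|d\|>\lambda/C_2$, where $C_2$ is the largest of the values of $v,v_1,\ldots,v_n$.

Thus the points of $\lambda^{-1}S(g)$ lie in a ball of radius $C_1$ and are at mutual distance greater than $1/C_2$. Their number is bounded in terms of $n$, $C_1$ and $C_2$.
\end{proof}

The last step is the convexity of sets defined by monomial inequalities, as in the monomial case \cite{LMSS}.

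\begin{Lemma}\label{LemmaConn} If $S(g_i)=\{e_a(g_i)\}$ for $1\le i\le s$, then $\alpha$ and $\beta$ are joined off $g_1,\ldots,g_s$.
\end{Lemma}

\begin{proof} By (\ref{eq1}),
$$
g_i=t^{e_a(g_i)}\Big(u_i+\sum_{d\in\Lambda_i}u_{i,d}\,t^d\Big),
$$
where $u_i$ and the $u_{i,d}$ are units at $y$, the set $\Lambda_i\subset\ZZ^n$ is finite, and $a\cdot d>0$ and $b\cdot d>0$ for $d\in\Lambda_i$.

For small $\delta>0$, the map $t$ takes a semialgebraic neighborhood of $y$ in $Y(\RR)$ homeomorphically onto $(-\delta,\delta)^n$. Let $C$ be the subset of this neighborhood on which all $t_j>0$ and $t^d<\delta$ for all $d\in\bigcup\Lambda_i$. It contains the lifts of $\alpha$ and $\beta$. It is convex in the coordinates $\log t_j$, and so it is connected. If $\delta$ is small enough, no $g_i$ vanishes on $C$. The image of $C$ in $\RR^n$ is the required set.
\end{proof}

\section{Construction of points which cannot be joined}\label{SecBad}

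Suppose that $n\ge31$, and write $A=\RR[x,y_1,\ldots,y_{n-1}]$. We regard the first 30 coordinates of $\RR^{n-1}$ as a pair $(X,Y)$ of symmetric $5\times5$ matrices. Let $\mathcal Q$ be the set of quadratic forms $(XY)_{ii}\pm4(XY)_{ij}$ with $i\ne j$. Let $O$ be the set of pairs
$$
\left(U\,{\rm diag}(1,1,0,0,0)\,U^T,\ U^{-T}{\rm diag}(0,0,1,1,0)\,U^{-1}\right),\qquad U\in{\rm GL}_5(\RR).
$$
We use two results of Lai, Lim and Ren \cite[Lemmas 2 and 5]{LLR}.
\begin{enumerate}
\item[(a)] If all forms in $\mathcal Q$ are positive at $(X,Y)$, then $\det X\ne0$.
\item[(b)] A polynomial in $X,Y$ of degree at most two which vanishes on $O$ is a linear form in the entries of $XY$.
\end{enumerate}

Choose $U\in{\rm GL}_5(\RR[[t]])$ with entries algebraically independent over $\RR$, and let $z_0(t)$ be the corresponding pair. A polynomial vanishes at $z_0$ only if it vanishes on $O$. By finite dimensionality, there is a positive integer $b$ such that every nonzero series $h(z_0)$ with $\deg h\le2$ has order less than $b$. With $\epsilon=t^b$, let $z_\pm\in\RR[[t]]^{n-1}$ be the two perturbations of \cite{LLR},
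$$
X=U\,{\rm diag}(1,1,\epsilon^2,\epsilon^2,\pm\epsilon)\,U^T,\qquad
Y=U^{-T}{\rm diag}(\epsilon^2,\epsilon^2,1,1,\pm\epsilon)\,U^{-1},
$$
with the remaining coordinates zero. They satisfy $XY=t^{2b}I$, and $\det X$ has opposite signs on them. By (b) and the choice of $b$, we have
\begin{enumerate}
\item[(c)] If $h$ is a real polynomial of degree at most two, then either $h(z_+)=h(z_-)=0$, or $h(z_+)$ and $h(z_-)$ have the same leading term, of order at most $2b$.
\end{enumerate}

Let $\mathcal H$ be the field of generalized power series in $x$ with real coefficients and real exponents, ordered so that $x$ is a positive infinitesimal. Substituting a vector in $\mathcal H^{n-1}$ for $y$ defines a point of $\Sper A$, whose valuation is the order in $x$.

\begin{Proposition}\label{PropBad} Suppose that $\phi\in\mathcal H^{n-1}$ has finitely many terms, all with positive rational exponents. Then there is $d\in\NN$ with the following property. For every integer $M\ge d+3$ there are a vector of Puiseux series $\psi\equiv\phi \bmod x^M$, a point $\beta$ and $g_1,\ldots,g_s\in A$, such that every point $\alpha$ defined by a vector congruent to $\psi$ modulo $x^{3M}$ satisfies:
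\begin{enumerate}
\item[1)] $\nu_\alpha(h)\ge3M$ for all $h\in\langle\alpha,\beta\rangle$;
\item[2)] $\nu_\alpha(g_i)\le2M+d+1$ for all $i$;
\item[3)] $\alpha$ and $\beta$ are not joined off $g_1,\ldots,g_s$.
\end{enumerate}
\end{Proposition}

\begin{proof} Let $N$ be the least common denominator of the exponents of $\phi$. Set $\tau=x^{1/N}$ and $w=y-\phi$, so that $A\subset\RR[\tau,w]$. The $N$ conjugates of $\phi$ over $\RR(x)$ are distinct. Thus the map
$$
\RR(x)[y]\rightarrow\RR(\tau)[w]/(w)^3
$$
is surjective, as we see by tensoring with $\CC(\tau)$ over $\RR(x)$ and using the Chinese remainder theorem. Clearing denominators, we find $d\in\NN$ and polynomials $G_0,G_q\in A$, for $q\in\mathcal Q$, such that in $\RR[\tau,w]$,
\begin{equation}\label{eq8}
G_0\equiv x^d|w|^2\quad\mbox{and}\quad G_q\equiv x^dq(w)\quad\bmod (w)^3.
\end{equation}
Here $|w|^2=\sum w_i^2$. Given $M\ge d+3$, put
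$$
t=\tau^{1/(2b+1)},\qquad\psi_\pm=\phi+x^Mz_\pm(t).
$$
Let $\psi=\psi_+$, and let $\beta$ be defined by $\psi_-$.

Suppose that $h\in A$. Expanding $h$ in powers of $w$, we have
$$
h(\alpha)\equiv\sum_i\tau^ih_i(z_+)\quad\mbox{and}\quad h(\beta)\equiv\sum_i\tau^ih_i(z_-)\quad\bmod x^{3M},
$$
where the $h_i$ are real polynomials of degree at most two. Since $\tau=t^{2b+1}$, (c) shows that the two sums are both zero or have the same leading term. So if $\nu_\alpha(h)<3M$, then $h$ has the same nonzero sign at $\alpha$ and $\beta$. This proves 1).

Take for $g_1,\ldots,g_s$ the polynomials
$$
x,\qquad\delta-x,\qquad x^{2M+d-1}-G_0,\qquad G_q-x^{2M+d+1}\quad(q\in\mathcal Q),
$$
where $0<\delta<1$ will be chosen below. Their leading terms at $\alpha$ are $x$, $\delta$, $x^{2M+d-1}$ and $x^{2M+d}t^{2b}$, respectively. This proves 2), and shows that $\alpha$ and $\beta$ lie in $P=\{g_1>0,\ldots,g_s>0\}$.

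Let $T=\{0<x<\delta,\ |w|^2\le2x^{2M-1}\}\subset\RR^n$, where $\tau$ is the positive root of $x$. This semialgebraic set contains $\alpha$ and $\beta$. On $T$ the errors in (\ref{eq8}) are $O(x^{3M-3/2})$. As $M\ge d+3$, they are less than $x^{2M+d+1}$ in absolute value when $\delta$ is small. Then $x^{2M+d-1}-G_0$ is negative on the part of $T$ where $|w|^2=2x^{2M-1}$, so $P\cap T$ is open and closed in $P$. Further, $q(w)>0$ on $P\cap T$ for all $q\in\mathcal Q$, so $\det X(w)$ has no zero on $P\cap T$ by (a).

Thus $P\cap T\cap\{\det X(w)>0\}$ is open and closed in $P$. The leading terms of $\det X(w)$ at $\alpha$ and at $\beta$ are those of $x^{5M}t^{5b}(\det U)^2$ and of its negative. So this set contains $\alpha$ but not $\beta$, which proves 3).
\end{proof}

\section{Proofs of Theorems \ref{Theorem1}, \ref{Theorem2} and \ref{Theorem3}}\label{SecProofs}

We begin with Theorem \ref{Theorem1}. Apply Section \ref{SecConn} with $p=1$, and define $W$ by (\ref{eq5}). Suppose that $\beta\in W$ and $g_1,\ldots,g_s\notin\langle\alpha,\beta\rangle$. Then $\beta$ is centered at the origin by Lemma \ref{LemmaSep}. Proposition \ref{PropFace}, with $k$ large, gives $S(g_i)=\{e_a(g_i)\}$ for all $i$. The theorem follows from Lemma \ref{LemmaConn}.
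\vskip .2truein

Next we prove Theorem \ref{Theorem2}. Choose $h_1,\ldots,h_n\in A$ with rationally independent values, and let $p$ be their Jacobian determinant. Then $\nu_\alpha(p)+\ell(\alpha)=\sum\nu_\alpha(h_i)$ is interior, so Section \ref{SecConn} applies. Write $W=\{w_1>0,\ldots,w_l>0\}$ with $w_j\in A$. Let $k$ be as in Lemma \ref{LemmaBound}, and set
$$
c=p^kw_1\cdots w_l.
$$
Suppose that $cg_i\notin\langle\alpha,\beta\rangle$ for all $i$. Then $\beta$ is centered at the origin. No $w_j$ is in $\langle\alpha,\beta\rangle$, so $\beta\in W$. Neither $g_i$ nor $p^kg_i$ is in $\langle\alpha,\beta\rangle$. So $S(g_i)=\{e_a(g_i)\}$ by Lemma \ref{LemmaBound} and Proposition \ref{PropFace}, and Lemma \ref{LemmaConn} completes the proof.
\vskip .2truein

Corollary \ref{Cor1} now follows by the arguments of \cite{LMSS} and \cite{Mad}, which we recall. Suppose that $f=f_i$ on closed semialgebraic sets $P_i$ which cover $\RR^n$. Fix $\beta$, and let
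$$
\mathfrak a=\{g\in A\mid cg\in\langle\alpha,\beta\rangle\}.
$$
By Theorem \ref{Theorem2}, there is a connected semialgebraic set $C$ containing $\alpha$ and $\beta$ on which none of the differences $f_i-f_j\notin\mathfrak a$ has a zero. If $C\cap P_i\cap P_j\ne\emptyset$, then $f_i-f_j\in\mathfrak a$. Since $C$ is connected, $f_\alpha-f_\beta\in\mathfrak a$.

Write $c(f_\alpha-f_\beta)=\sum r_iq_i$ with $r_i,q_i\in A$ and $q_i(\alpha)\ge0\ge q_i(\beta)$. The polynomial
$$
h=cf_\beta+\sum(1+r_i^2)q_i
$$
satisfies $h\ge cf$ at $\alpha$ and $h\le cf$ at $\beta$. As $\beta$ varies, the sets $\{h\le cf\}$ cover $\Sper A$. Finitely many of them suffice, by compactness of the constructible topology. The corresponding polynomials, together with $h_0=cf_\alpha$, have the required property. The same argument applies on $W$ with $c=1$, using Theorem \ref{Theorem1}.
\vskip .2truein

Finally, we prove Theorem \ref{Theorem3}. We construct vectors $\phi_0=0,\phi_1,\ldots$ in $\mathcal H^{n-1}$, each with finitely many terms and positive rational exponents, such that no nonzero polynomial of degree at most $k$ vanishes at $y=\phi_k$.

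Given $\phi_{k-1}$, let $d_k$ be the integer of Proposition \ref{PropBad}. The nonzero polynomials of degree at most $k-1$ have only finitely many different orders at $\phi_{k-1}$. Choose an integer $M_k\ge d_k+k+3$ which exceeds these orders and all exponents of $\phi_{k-1}$. Proposition \ref{PropBad} gives $\psi_k$, $\beta_k$ and polynomials $g_{k,i}$. Let $\psi_k'$ be the sum of the terms of $\psi_k$ with exponent less than $3M_k$, and put
$$
\phi_k=\psi_k'+(x^{e_1},\ldots,x^{e_{n-1}}),
$$
with integers $3M_k<e_1<\cdots<e_{n-1}$. For $h$ of degree at most $k$, the nonzero coefficients of $h$ in powers of $y-\psi_k'$ have order bounded independently of $h$. If the $e_i$ increase fast enough, the nonzero terms of this expansion therefore have distinct orders at $\phi_k$. So $\phi_k$ has the required property.

We have $\phi_k\equiv\phi_{k-1}\bmod x^{M_k}$, so the $\phi_k$ converge in $\mathcal H^{n-1}$. Let $\alpha$ be the point defined by the limit. By the choice of the $M_k$, no nonzero polynomial vanishes at $\alpha$. So $\alpha$ is an ordering of $K$, centered at the origin, and its values are rational.

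The limit is congruent to $\psi_k$ modulo $x^{3M_k}$ for every $k$. Given $c\ne0$, choose $k>\nu_\alpha(c)$. Then
$$
\nu_\alpha(cg_{k,i})<k+2M_k+d_k+1<3M_k.
$$
By Proposition \ref{PropBad}, $cg_{k,i}\notin\langle\alpha,\beta_k\rangle$ for all $i$, while $\alpha$ and $\beta_k$ are not joined off the $g_{k,i}$.

For the last assertion, take the point defined by $\psi_1'+(x^{\theta_1},\ldots,x^{\theta_{n-1}})$, where all $\theta_i>3M_1$ and $1,\theta_1,\ldots,\theta_{n-1}$ are rationally independent. It is an Abhyankar point. By Proposition \ref{PropBad}, the Connectedness Conjecture fails for this point and $\beta_1$.

\end{document}
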